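\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\UD}{\mathbb D}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Inclusion chains and Stephenson's problem]{Inclusion chains and Stephenson's problem on harmonic measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a plane domain $D\ni0$, let $\omega_D(t)$ be the harmonic measure at $0$ of the circle $|z|=t$ in $D\cap\{|z|<t\}$. Beurling's projection theorem bounds this function for simply connected domains. Stephenson asked whether $\omega_D$ determines $D$, and whether it determines the connectivity of $D$. We answer both questions in the negative. Under a convexity assumption, every function obeying Beurling's bound, apart from the extremal one, is shared by a continuum of essentially different starlike domains. Moreover, there is a single function shared by domains of every connectivity, finite or countably infinite. The proofs adapt the method of multi-parameter inclusion chains from~\cite{Gum}.
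\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $D\subset\C$ be a domain containing the origin. For $t>0$, take the component of $D\cap\{|z|<t\}$ that contains $0$, and let $\omega_D(t)$ be the harmonic measure at $0$ of the part of its boundary lying on $|z|=t$. The best known fact about this function is the following case of Beurling's projection theorem, see, e.g., \cite[Section~III.9]{GM}.

\begin{result}\label{TH_Beurling}
If $D$ is simply connected and does not contain the closed unit disk, then
$$
\omega_D(t)\le\frac4\pi\arctan\frac1{\sqrt t},\qquad t\ge1.
$$
Equality holds for the Koebe domain $\C\setminus(-\infty,-1]$.
\end{result}

The decay of $\omega_D$ governs, for example, the membership in Hardy spaces of holomorphic functions with values in $D$, see \cite{Essen,KS}. In Problem~6.116 of the 1989 collection \cite{BH}, reproduced in \cite{HL}, K.~Stephenson asked how much information about $D$ is carried by $\omega_D$. Call two domains \emph{essentially the same} if they agree up to a rotation about $0$, a reflection in a line through $0$, and a set of zero capacity. Such domains have the same function. Stephenson's questions can be grouped as follows.
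\begin{itemize}
\item[(Q1)] If $\omega_{D_1}=\omega_{D_2}$, are $D_1$ and $D_2$ essentially the same? Can $D$ be reconstructed from $\omega_D$?
\item[(Q2)] Can properties of $D$ such as its connectivity be read off from $\omega_D$?
\item[(Q3)] Which functions are of the form $\omega_D$?
\end{itemize}

Most of the work prompted by this problem concerns a variant due to Walden and Ward \cite{WW}: the function $h_D(t)$ equal to the harmonic measure of $\partial D\cap\{|z|\le t\}$ in the whole of $D$. Snipes and Ward \cite{SW} realized step functions as $h_D$ by adjusting the lengths of concentric slits. Barton and Ward \cite{BW} obtained a class of continuous functions from limits of such configurations. See also the survey \cite{Survey}. For domains bounded by finitely many concentric arcs, $h_{D_1}=h_{D_2}$ is a finite system of equations. The original problem has no such reduction, since $\omega_D$ is strictly decreasing wherever $0<\omega_D<1$. We know of no earlier answer to (Q1) or (Q2) for $\omega_D$ itself.

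We answer both questions by a method that comes from Loewner Theory. To embed a univalent self-map of the unit disk $\UD$ in an evolution family with prescribed boundary fixed points, Gumenyuk \cite[Section~5]{Gum} proceeds in three steps. He first builds an inclusion chain of domains with one parameter for each boundary arc. Next he derives from the Nevanlinna representation an analogue of Loewner's Lemma, which places each prescribed boundary quantity between its values at the two ends of the range of the corresponding parameter. Finally, he solves for the parameters one at a time.

Our chain has one parameter for each of many thin concentric annuli, and the prescribed quantities are the values of $\omega_D$ on the circles between the annuli. The difficulty is that an obstacle placed in one annulus keeps lowering $\omega_D$ at all larger radii, so the next equation may have no solution. The main new ingredient, Lemma~\ref{LM_concave}, is a second-order inequality that excludes this. It too is derived from the Nevanlinna representation. We then let the widths of the annuli tend to zero, in the spirit of~\cite{BW}.

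As for (Q3), we answer it only for simply connected domains and under a convexity assumption. A description of all the functions $\omega_D$ is not obtained here.

\section{Main results}
It is convenient to use the scale in which Beurling's bound is linear. Put
$$
\Lambda(y):=-2\log\tan\frac{\pi y}4\quad(0<y\le1),\qquad L_D(x):=\Lambda\big(\omega_D(e^x)\big),
$$
with $\Lambda(0):=+\infty$. The function $\Lambda$ is decreasing and convex, $\Lambda(1)=0$, and $\Lambda'(y)=-\pi/\sin(\pi y/2)$. Theorem~\ref{TH_Beurling} reads $L_D(x)\ge x$.

Let $0<x_*\le+\infty$ and let $L:[0,x_*)\to\R$ satisfy $L(0)=0$. We say that $D$ \emph{realizes} $L$ if $D\subset\{|z|<e^{x_*}\}$ and $L_D=L$ on $[0,x_*)$. In this case $\omega_D=1$ on $(0,1]$ and $\omega_D=0$ on $(e^{x_*},+\infty)$. Since $\omega_D$ is left-continuous, all domains realizing $L$ have the same function $\omega_D$ on $(0,+\infty)$.

\begin{theorem}\label{TH_starlike}
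Let $L:[0,x_*)\to\R$ be convex, with $L(0)=0$ and $L(x)>0$ for $x>0$.
\begin{itemize}
\item[(i)] $L$ is realized by a simply connected domain if and only if $L(x)\ge x$ for all $x\in[0,x_*)$.
\item[(ii)] If this condition holds and $L(x)\not\equiv x$, then $L$ is realized by a continuum of starlike domains, no two of which are essentially the same.
\end{itemize}
\end{theorem}

Thus the answer to (Q1) is negative even for starlike domains. Uniqueness fails for some very familiar ones.

\begin{corollary}
Let $n\ge2$ and let $D:=\{z:z^n\notin(-\infty,-1]\}$ be the plane with $n$ equally spaced radial slits. There is a continuum of essentially different starlike domains $D'$ with $\omega_{D'}=\omega_D$.
\end{corollary}

Indeed, the map $z\mapsto z^n$ and the equality case of Theorem~\ref{TH_Beurling} give $L_D(x)=nx$. Our second theorem answers (Q2).

\begin{theorem}\label{TH_connect}
There exist numbers $1=x_1<x_2<\dots$ with limit $x_*\le2$ and a convex function $L$ on $[0,x_*)$ with the following property. Let $S_j:=[e^{x_{2j-1}},e^{x_{2j}}]$, $j\in\N=\{1,2,\dots\}$. For every $A\subset\N$ there is a starlike domain $D_A$, containing all the segments $S_j$, such that
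$$
D_A\setminus\bigcup_{j\in A}S_j
$$
realizes $L$. In particular, one and the same function $\omega_D$ belongs to a simply connected domain, to a domain of any given finite connectivity, and to an infinitely connected domain, none of which has a one-point boundary component.
\end{theorem}

Section~\ref{S_prelim} introduces the domains we work with. Section~\ref{S_equil} is needed only for Theorem~\ref{TH_connect}. The inclusion chain and the main inequality are treated in Section~\ref{S_lemmas}, and the theorems are proved in Section~\ref{S_proofs}.

\section{Preliminaries}\label{S_prelim}
\subsection{Harmonic measure and Brownian motion}
Let $B$ be planar Brownian motion started at $0$, and let $\tau$ be its exit time from an open set $D\ni0$. By Kakutani's theorem,
\begin{equation}\label{EQ_BM}
\omega_D(t)=\mathbb P\Big(\sup_{s\le\tau}|B_s|\ge t\Big).
\end{equation}
Hence $\omega_D$ is non-increasing and left-continuous. The value $\omega_D(t)$ depends only on $D\cap\{|z|<t\}$ and does not decrease when $D$ is enlarged.

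\begin{remark}\label{RM_jump}
The right limit $\omega_D(t+)$ is the probability that $B$ reaches $|z|=t$ strictly before time $\tau$. So counting only the points of $D$ on the circle in the definition of $\omega_D$ would give an equivalent problem. The first point at which $B$ meets the circle is uniformly distributed. Therefore, if $\Gamma$ is the part of the boundary of $D\cap\{|z|<t\}$ lying on the circle, then $\omega_D(t)$ is at most the normalized length of $\Gamma$, and $\omega_D$ is continuous at $t$ whenever $\Gamma\setminus D$ is finite. Likewise, $\omega_D(t+)$ is at most the normalized length of $D\cap\{|z|=t\}$.
\end{remark}

\subsection{Starlike domains with a given profile}
\begin{definition}
A \emph{profile} is a non-decreasing right-continuous function $b:[0,+\infty)\to[0,2\pi]$. For $p\in[0,1]$ we put
$$
K_p(b):=\big\{-e^{x+i\theta}:\ x\ge0,\ -p\,b(x)\le\theta\le(1-p)\,b(x)\big\},\qquad D_p(b):=\C\setminus K_p(b).
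$$
\end{definition}
The set $K_p(b)$ is closed and connected, and it contains $(-\infty,-1]$. The domain $D_p(b)$ contains $\UD$ and is starlike with respect to $0$. For $p=1/2$ it is symmetric in $\R$.

\begin{lemma}\label{LM_conv}
Let $b_N,b$ be profiles such that $b_N(x)\to b(x)$ at every continuity point $x>0$ of $b$, and let $S\subset\C\setminus\{0\}$ be closed in $\C$. Then $\omega_{D_p(b_N)\setminus S}\to\omega_{D_p(b)\setminus S}$ at every continuity point of the latter function.
\end{lemma}
\begin{proof}
Write $K_N:=K_p(b_N)$ and $K:=K_p(b)$. Approximating a given level $x$ from the right by continuity points of $b$, we see that every limit point of a sequence $z_N\in K_N$ lies in $K$, and that every point of $K$ is the limit of such a sequence.

Let $T_N$ and $T$ be the hitting times of $K_N$ and $K$. They are almost surely finite, and the first property gives $\liminf T_N\ge T$. Planar Brownian motion makes closed loops around its starting point in every initial time interval. So, by the strong Markov property, almost surely for every $\varepsilon>0$ the path $B(T,T+\varepsilon]$ contains a loop separating $B_T$ from $\infty$. For large $N$ the connected unbounded set $K_N$ has a point inside this loop, and hence meets it. Thus $T_N\to T$ almost surely. The exit times from $D_p(b_N)\setminus S$ then converge as well, and so do the suprema in~\eqref{EQ_BM}.
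\end{proof}

\subsection{Second derivatives}\label{SS_Schwarz}
In Section~\ref{S_lemmas}, derivatives with respect to $x$ are the coefficients in an expansion $f(x+\delta)=f(x)+f'(x)\delta+f''(x)\delta^2/2+o(\delta^2)$. By Schwarz's theorem on the second symmetric derivative, a function that has such an expansion with $f''\le0$ at every point of an open interval is concave there.

\section{Equilibrium measure of several intervals}\label{S_equil}
For a compact non-polar set $E\subset\R$, let $\nu_E$ be its equilibrium measure, that is, the harmonic measure of $\overline\C\setminus E$ at $\infty$. The following formula is classical, see, e.g., \cite[Section~4.4]{ST} or \cite[Section~2]{Totik}.

\begin{result}\label{TH_equil}
Let $E$ be a union of $r+1$ disjoint non-degenerate compact intervals, and let $R$ be the monic polynomial with simple zeros at their $2r+2$ endpoints. Then $\nu_E$ has density $|q|/(\pi\sqrt{|R|})$ on $E$, where $q$ is the monic polynomial of degree $r$ such that the integral of $q/\sqrt{|R|}$ over each of the $r$ bounded gaps of $E$ vanishes.
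\end{result}

Let $n\in\N$ and $A\subset\N$. For $\ell>0$ and $\gamma_1>\dots>\gamma_n\ge0$, put $\gamma_{n+1}:=0$, $g:=\Lambda^{-1}(\ell)$, and
\begin{gather}
E:=[-1,1]\ \cup\bigcup_{j\in A,\ 2j-1\le n}[\cosh\gamma_{2j},\cosh\gamma_{2j-1}],\label{EQ_E}\\
\Psi_{A,n}(\ell,\gamma_1,\dots,\gamma_n):=\Lambda\big(\nu_E([\cos\pi g,1])\big).\notag
\end{gather}
For fixed $n$ there are only finitely many different functions $\Psi_{A,n}$.

\begin{corollary}\label{CR_Psi}
Near each point of its domain, including the points with $\gamma_n=0$, the function $\Psi_{A,n}$ is the restriction of a real-analytic function. Moreover, $\partial\Psi_{A,n}/\partial\ell>0$.
\end{corollary}
\begin{proof}
The polynomial $q$ has one zero in each gap and no other zeros. So the density of $\nu_E$ is positive on $(-1,1)$, which gives the last assertion. It remains to prove that $\nu_E([\cos\pi g,1])$ is analytic.

For a gap $(\alpha,\beta)$, the substitution $u=\alpha+(\beta-\alpha)\sin^2\vartheta$ turns the condition on $q$ into
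\begin{equation}\label{EQ_gap}
\int_0^{\pi/2}\frac{q(u)}{\sqrt{|R_0(u)|}}\,d\vartheta=0,\qquad R_0(u):=\frac{R(u)}{(u-\alpha)(u-\beta)}.
\end{equation}
The only gap that can degenerate is $(1,\cosh\gamma_n)$, which occurs when $n=2j$ with $j\in A$. If $\gamma_n=0$, we retain it formally. Then $R$ has a double zero at $1$ and \eqref{EQ_gap} says that $q(1)=0$. The factors $u-1$ cancel, so the formula for the density remains valid.

Equations \eqref{EQ_gap} form a linear system for the coefficients of $q$, and this system depends analytically on the endpoints. It is non-singular, because a polynomial of degree less than $r$ satisfying it has a zero in each of the $r$ closed gaps. Hence $q$ is analytic in the parameters.

\emph{Case 1: no gap is degenerate at the given point.} Near that point, the first interval of $E$ is $[-1,\beta]$, where either $\beta\equiv1$ or $\beta=\cosh\gamma_n$. The density on it is $f(u)/\sqrt{\beta-u}$, with $f$ analytic in the parameters and in $u$ near $(-1,\beta]$. Therefore
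$$
\nu_E([\cos\pi g,1])=2\int_{\sqrt{\beta-1}}^{\sqrt{\beta-\cos\pi g}}f(\beta-\varrho^2)\,d\varrho.
$$
This is analytic, since $\sqrt{\beta-1}$ equals $0$ or $\sqrt2\sinh(\gamma_n/2)$.

\emph{Case 2: $n=2j$, $j\in A$, and $\gamma_n=0$ at the given point.} Put $\beta:=\cosh\gamma_n$ and $T(u):=(1-u)(\beta-u)$. Fix a small disk $U$ centered at $1$, with leftmost point $u_0>\cos\pi g$. The mass of $[\cos\pi g,u_0]$ is analytic in the parameters. On $[u_0,1)$ the density is $f/\sqrt T$, where $f$ is analytic in the parameters and in $u$ near $\overline U$. Here $\sqrt T$ is the branch on $\overline U\setminus[1,\beta]$ that is positive at $u_0$.

Let $H(u):=\int_1^u f/\sqrt T$. By the gap condition, $H$ is single-valued on $\overline U\setminus[1,\beta]$ and vanishes at both $1$ and $\beta$. If $\beta>1$, its boundary values on the two sides of the gap are opposite, as are those of $\sqrt T$. So $H/\sqrt T$ is continuous across the gap and bounded near its ends, and hence holomorphic in $U$. If $\beta=1$, the same conclusion follows from $f(1)=H(1)=0$. Since $\oint_{\partial U}du/\sqrt T=-2\pi i$, Cauchy's theorem gives
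$$
\nu_E([u_0,1])=-H(u_0)=-\frac1{2\pi i}\oint_{\partial U}\frac{H(u)-H(u_0)}{\sqrt{T(u)}}\,du.
$$
The difference $H(u)-H(u_0)$ is the integral of $f/\sqrt T$ along an arc of $\partial U$. Thus the right-hand side is analytic in the parameters.
\end{proof}

\section{Lemmas}\label{S_lemmas}
Throughout this section, either $p\in[0,1]$ and $S=\emptyset$, or $p=1/2$ and $S$ is a compact subset of $(1,+\infty)$.

Fix a step $\Delta>0$. Given $a=(a_1,\dots,a_k)$ with $0\le a_1\le\dots\le a_k<2\pi$, let $b_a$ be the profile equal to $a_i$ on $[(i-1)\Delta,i\Delta)$ for $i<k$, and to $a_k$ on $[(k-1)\Delta,+\infty)$. We call $D_p(b_a)$ a \emph{staircase domain}. These domains shrink when any parameter grows, so they form a multi-parameter inclusion chain. Put
$$
\lambda_k(a):=L_{D_p(b_a)\setminus S}(k\Delta),\qquad a_0:=0.
$$

\begin{lemma}\label{LM_chain}
The functions $\lambda_k$ have the following properties:
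\begin{itemize}
\item[(c1)] $L_{D_p(b_a)\setminus S}(i\Delta)=\lambda_i(a_1,\dots,a_i)$ for $1\le i\le k$;
\item[(c2)] $\lambda_k$ is continuous and non-decreasing in $a_k\in[a_{k-1},2\pi)$;
\item[(c3)] $\lambda_k\to+\infty$ as $a_k\to2\pi$.
\end{itemize}
\end{lemma}
\begin{proof}
The part of the domain in $|z|<e^{i\Delta}$ depends only on $a_1,\dots,a_i$, which gives (c1). Monotonicity follows from the inclusion of domains. By Remark~\ref{RM_jump}, $\omega_{D_p(b_a)\setminus S}$ is continuous at $e^{k\Delta}$, so Lemma~\ref{LM_conv} gives the continuity in (c2). By the same remark, its value there is at most $1-a_k/(2\pi)$, which gives (c3).
\end{proof}

Property (c3) controls the upper end of the range of $a_k$. The next lemma will control the lower end. For a staircase domain $D$ and $x>0$ we write
$$
\Omega_x:=D\cap\{|z|<e^x\},\qquad g(x):=\omega_D(e^x)\in(0,1),\qquad \ell(x):=L_D(x).
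$$
We denote by $G_x$ the Green function of $\Omega_x$ with pole at $0$, normalized by $G_x(z)=-\log|z|+O(1)$. The set $S$ is not removed in these definitions.

\begin{lemma}\label{LM_concave}
If the profile of a staircase domain is constant on $[y,+\infty)$, where $y\ge0$, then $\ell$ is concave on $[y,+\infty)$.
\end{lemma}
\begin{proof}
Since $\ell(y)\le\ell(y+)$, it suffices to show that $\ell''(x)\le0$ for each $x>y$, in the sense of Section~\ref{SS_Schwarz}. Write $z=e^{X+i\theta}$. The part of $D$ where $X>y$ is a half-strip $\{X>y,\ \theta\in I\}$, with $I$ an open interval. Fix $x>y$ and put $G:=G_x$ and $\Gamma:=\{X=x,\ \theta\in I\}$.

\smallskip\noindent\emph{Step 1: Hadamard's variation to the second order.}
Let $v_1$ and $v_2$ be the bounded harmonic functions in $\Omega_x$ that vanish on $\partial\Omega_x\setminus\Gamma$ and satisfy
$$
v_1=-\partial_XG,\qquad v_2=-2\,\partial_Xv_1\qquad\text{on }\Gamma.
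$$
By odd reflection in the sides of the half-strip, each of $G$, $v_1$, $v_2$ in turn extends to a harmonic function on $y<X<x$ that is periodic in $\theta$. Its boundary values on $X=x$ are real-analytic, so it also extends harmonically across this line.

For small $|\delta|$, the function $V:=G+\delta v_1+\delta^2v_2/2$ vanishes on the part of $\partial\Omega_{x+\delta}$ where $X<x+\delta$. On $X=x$ we have $\partial_X^2G=-\partial_\theta^2G=0$. Taylor's formula therefore shows that on $X=x+\delta$ the function $V$ and each of its $\theta$-derivatives are $O(\delta^3)$. By the maximum principle,
\begin{equation}\label{EQ_Hadamard}
G_{x+\delta}=G+\delta v_1+\tfrac12\delta^2v_2+O(\delta^3)\qquad\text{in }\Omega_{x+\delta}.
\end{equation}
The boundary Schauder estimate for the periodic extensions then gives $\partial_X(G_{x+\delta}-V)=O(\delta^3)$ on $X=x+\delta$.

Put $M:=-\partial_XG+i\,\partial_\theta G$. On $\Gamma$ we have $M=v_1>0$, $\partial_X^3G=\partial_\theta^2M$ and $\partial_X^2v_1=-\partial_\theta^2M$. Expanding the identity $2\pi g(x+\delta)=-\int_I\partial_XG_{x+\delta}(x+\delta,\theta)\,d\theta$ in powers of $\delta$, we obtain
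\begin{equation}\label{EQ_g12}
2\pi g'=-\int_\Gamma\partial_Xv_1\,d\theta,\qquad
2\pi g''=\int_\Gamma\partial_\theta^2M\,d\theta-\int_\Gamma\partial_Xv_2\,d\theta.
\end{equation}

\smallskip\noindent\emph{Step 2: the Nevanlinna representation.}
Map $\Omega_x$ conformally onto the quadrant $0<\arg\zeta<\pi/2$ so that $\Gamma$ goes to $(0,+\infty)$ and $0$ goes to a point $\zeta_0$ of modulus one. Then $\arg\zeta_0=\pi(1-g)/2$. The corners at the ends of $\Gamma$ are right angles. By reflection, $\zeta$ is a holomorphic local coordinate at one of them and $1/\zeta$ is one at the other.

We have $M=z\varphi'(z)/\varphi(z)$, where $\varphi$ maps $\Omega_x$ conformally onto $\UD$ with $\varphi(0)=0$. Since $\Omega_x$ is starlike, $\Re M>0$. From now on we regard $M$ as a function of $\zeta$, so that $M(\zeta_0)=1$. It is positive on $(0,+\infty)$, and hence extends by symmetry to a holomorphic self-map of the right half-plane. It is holomorphic and vanishes at $0$ and at $\infty$. Near these two points it is purely imaginary on the imaginary axis, because $\partial_XG=0$ on the sides of the half-strip. Its Nevanlinna representation therefore takes the form
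\begin{equation}\label{EQ_Nev}
M(\zeta)=\int\frac{t\zeta}{\zeta^2+t^2}\,dm(t),
\end{equation}
where $m$ is a positive measure with compact support in $(0,+\infty)$ and finite mass $|m|$.

Seen from a point $e^{i\eta}$ of the quadrant, harmonic measure on $(0,+\infty)$ is
\begin{equation}\label{EQ_Poisson}
d\mu_\eta(\zeta)=\frac2\pi\,\frac{\zeta\sin2\eta\,d\zeta}{1-2\zeta^2\cos2\eta+\zeta^4}.
\end{equation}
For $e^{i\eta}=\zeta_0$ it equals $M\,|d\theta|/(2\pi)$. With $c:=\cos\pi g$, it follows that on $\Gamma$
\begin{equation}\label{EQ_J}
J(\zeta):=\Big|\frac{d\zeta}{d\theta}\Big|=\frac{M(\zeta)\,(1+2c\zeta^2+\zeta^4)}{4\zeta\sin\pi g}.
\end{equation}
Comparing boundary values, we find $v_1=\Re\int t(\zeta+it)^{-1}dm(t)$. Taking the outward normal derivative on $\Gamma$ gives
\begin{equation}\label{EQ_N}
\partial_Xv_1=N(\zeta)J(\zeta),\qquad N(\zeta):=\int\frac{2t^2\zeta}{(\zeta^2+t^2)^2}\,dm(t).
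\end{equation}
Since $\int_0^\infty N\,d\zeta=|m|$, the first formula in \eqref{EQ_g12} becomes
\begin{equation}\label{EQ_g1}
2\pi g'=-|m|.
\end{equation}

\smallskip\noindent\emph{Step 3: computation of $g''$.}
The function $M$ is positive on $\Gamma$ and vanishes at its ends. So $\int_\Gamma\partial_\theta^2M\,d\theta$ is minus the sum of the limits of $|M'(\zeta)|J(\zeta)$ at $0$ and at $\infty$. By \eqref{EQ_Nev} and \eqref{EQ_J},
\begin{equation}\label{EQ_term1}
4\sin\pi g\int_\Gamma\partial_\theta^2M\,d\theta=-\iint\Big(\frac1{st}+st\Big)\,dm(s)\,dm(t).
\end{equation}
Next apply Green's formula in the quadrant to $v_2$ and $1-\frac2\pi\arg\zeta$. The corners contribute nothing, since $v_2$ is smooth and vanishes there. We get
$$
-\int_\Gamma\partial_Xv_2\,d\theta=-\frac2\pi\int_0^\infty v_2\,\frac{d\zeta}\zeta=\frac4\pi\int_0^\infty NJ\,\frac{d\zeta}\zeta.
$$
Consequently,
\begin{equation}\label{EQ_term2}
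-4\sin\pi g\int_\Gamma\partial_Xv_2\,d\theta=\iint2st\,(I_0+2cI_1+I_2)\,dm(s)\,dm(t),
\end{equation}
where
$$
I_j:=\frac{4t}\pi\int_0^\infty\frac{\zeta^{2j}\,d\zeta}{(\zeta^2+s^2)(\zeta^2+t^2)^2}.
$$
These integrals are elementary:
$$
I_0=\frac{s+2t}{st^2(s+t)^2},\qquad I_1=\frac1{(s+t)^2},\qquad I_2=1-\frac{s^2}{(s+t)^2}.
$$
Symmetrization in $s$ and $t$ turns $2stI_0$ into $\frac1{st}+\frac2{(s+t)^2}$, and $2stI_2$ into $st+\frac{2s^2t^2}{(s+t)^2}$. Adding \eqref{EQ_term1} and \eqref{EQ_term2} and using \eqref{EQ_g12}, we arrive at
\begin{equation}\label{EQ_g2}
8\pi g''\sin\pi g=\iint\frac{2\,(1+2cst+s^2t^2)}{(s+t)^2}\,dm(s)\,dm(t).
\end{equation}

\smallskip\noindent\emph{Step 4: positivity.}
The integrand in \eqref{EQ_g2} equals
$$
(1+c)+(1+c)\,\frac{(1-s^2)(1-t^2)}{(s+t)^2}+(1-c)\,\frac{(1-st)^2}{(s+t)^2}.
$$
The last term is non-negative. The middle term has non-negative integral, because
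$$
\iint\frac{(1-s^2)(1-t^2)}{(s+t)^2}\,dm(s)\,dm(t)=\int_0^\infty\Big(\int(1-t^2)e^{-rt}\,dm(t)\Big)^2r\,dr.
$$
So $8\pi g''\sin\pi g\ge(1+c)|m|^2$. By \eqref{EQ_g1}, this means that $g''\ge\frac\pi2\cot\frac{\pi g}2\,(g')^2$. Therefore
$$
\ell''=-\frac\pi{\sin(\pi g/2)}\Big(g''-\frac\pi2\cot\frac{\pi g}2\,(g')^2\Big)\le0,
$$
as required.
\end{proof}

The next two lemmas show that concavity survives, up to a controlled error, when segments of the positive axis are removed.

\begin{lemma}\label{LM_Green}
Let $D$ be a staircase domain with $p=1/2$. For $0<s<x$ put $\gamma(s,x):=G_x(e^s)$, and put $\gamma(s,s):=0$. Then:
\begin{itemize}
\item[(a)] $0\le\gamma(s,x')-\gamma(s,x)\le x'-x$ whenever $s\le x\le x'$;
\item[(b)] $\gamma(s,x)-\gamma(s',x)\ge e^{-\ell(x)/2}(s'-s)$ whenever $s<s'\le x$;
\item[(c)] if $s\le y-\Delta$, the profile is constant on $[y-\Delta,+\infty)$, and $1\le\ell\le4$ on $[y-\Delta,y+\Delta]$, then, with an absolute constant $C$,
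$$
|\gamma(s,y+\Delta)-2\gamma(s,y)+\gamma(s,y-\Delta)|\le C\Delta\big(\Delta+\ell(y+\Delta)-\ell(y-\Delta)\big).
$$
\end{itemize}
\end{lemma}
\begin{proof}
Comparison with the disk gives $G_x(z)\le x-\log|z|$. Hence $0\le G_{x'}-G_x\le x'-x$ on $\partial\Omega_x$, and (a) follows from the maximum principle.

We keep the notation of the previous proof. It applies to every $\Omega_x$, because the profile is constant on an interval immediately to the left of $x$, and its later values do not affect $\Omega_x$. By symmetry, the radius $[0,e^x]$ corresponds to the arc of $|\zeta|=1$ from $\zeta_0$ to $1$. In the hyperbolic metric $|d\zeta|/\Re\zeta$ this arc has length $\ell(x)/2$. Harnack's inequality gives $-\partial_XG=\Re M\ge e^{-\ell(x)/2}$ on it, which proves (b).

For (c), let $x>y-\Delta$, and let $e^{i\eta}$ be the image of $e^s$ in the quadrant. By \eqref{EQ_Hadamard} and \eqref{EQ_N},
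$$
-\partial_x^2\gamma(s,x)=-v_2(e^{i\eta})=2\int_0^\infty NJ\,d\mu_\eta\ge0.
$$
On $\Gamma$ we have $M\le1$, by the comparison with the disk. Also $N\le M/\zeta$, since $2t\zeta\le\zeta^2+t^2$. Thus $NJ\le M^2(\zeta+1/\zeta)^2/(4\sin\pi g)$. Formula \eqref{EQ_Poisson} can be rewritten as
$$
(\zeta+1/\zeta)^2\,d\mu_\eta=4\cos^2\eta\;d\mu_\eta+\frac2\pi\sin2\eta\,\frac{d\zeta}\zeta.
$$
Since $\frac2\pi\int_0^\infty M\,d\zeta/\zeta=|m|=-2\pi g'$, we obtain
$$
0\le-\partial_x^2\gamma(s,x)\le\frac{4+|m|}{2\sin\pi g}=\frac{2-\pi g'(x)}{\sin\pi g(x)}.
$$
For $1\le\ell\le4$ we have $1/\sin\pi g\le C'$ with an absolute constant $C'$. So on $[y-\Delta,y+\Delta]$ the continuous function $\gamma(s,\cdot)$ is concave, while $\gamma(s,x)+C'\big(x^2-\pi\int_y^xg\big)$ is convex. The second difference in (c) is therefore at most
$$
C'\big(2\Delta^2+\pi\Delta\,(g(y-\Delta)-g(y+\Delta))\big)
$$
in absolute value. Since $|\Lambda'|\ge\pi$, this proves (c).
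\end{proof}

Now let $1=x_1<\dots<x_n<2$ and $A\subset\N$. For a staircase domain $D$ with $p=1/2$ and for $x\ge x_n$, put
$$
P(x):=\big(\ell(x),\gamma(x_1,x),\dots,\gamma(x_n,x)\big),\qquad F_n(x):=\Psi_{A,n}(P(x)).
$$

\begin{remark}\label{RM_Psi}
Continue $x_1,\dots,x_n$ in any way to a bounded increasing sequence, and let $S$ be the closure of $\bigcup_{j\in A}[e^{x_{2j-1}},e^{x_{2j}}]$. Then
$$
L_{D\setminus S}(x)=F_n(x)\qquad\text{for }x_n\le x\le x_{n+1}.
$$
Indeed, the Riemann map $\varphi:\Omega_x\to\UD$ with $\varphi(0)=0$ and $\varphi'(0)>0$ sends $\Gamma$ to the arc $|\arg\xi|<\pi g(x)$, and sends $e^{x_i}$ to $e^{-\gamma(x_i,x)}$. Hence $(\varphi+1/\varphi)/2$ maps $\Omega_x\setminus S$ conformally onto $\overline\C\setminus E$, with $E$ as in \eqref{EQ_E}. It takes $0$ to $\infty$, and $\Gamma$ to the two sides of $(\cos\pi g(x),1]$.
\end{remark}

\begin{lemma}\label{LM_slits}
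There is a constant $C_n\ge1$, depending only on $x_1,\dots,x_n$, with the following property. Suppose that $x_n\le y<y+\Delta\le2$ and $\ell(y+\Delta)\le4$.
\begin{itemize}
\item[(a)] The increments $\delta:=\ell(y+\Delta)-\ell(y)$ and $d:=F_n(y+\Delta)-F_n(y)$ satisfy
$$
\delta\le C_n(|d|+\Delta),\qquad d\le C_n(\delta+\Delta).
$$
\item[(b)] If, in addition, $y-\Delta\ge x_n$ and the profile is constant on $[y-\Delta,+\infty)$, then
$$
F_n(y+\Delta)-2F_n(y)+F_n(y-\Delta)\le C_n\big(\ell(y)-\ell(y-\Delta)+\Delta\big)^2.
$$
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{TH_Beurling}, $\ell(x)\ge x$. Together with Lemma~\ref{LM_Green}(a),(b), this shows that for $x_n\le x\le y+\Delta$ the point $P(x)$ lies in the set defined by
$$
1\le\ell\le4,\qquad \gamma_1\le1,\qquad\gamma_n\ge0,\qquad \gamma_i-\gamma_{i+1}\ge e^{-2}(x_{i+1}-x_i)\quad(1\le i<n).
$$
This is a compact convex subset of the domain of $\Psi_{A,n}$. By Corollary~\ref{CR_Psi}, the first and second derivatives of $\Psi_{A,n}$ are bounded on it, and $\partial\Psi_{A,n}/\partial\ell$ has a positive lower bound. These bounds are uniform in $A$. The increments of $\gamma(x_i,\cdot)$ over one step are at most $\Delta$, so (a) follows from the mean value theorem.

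For (b), put $\delta_-:=\ell(y)-\ell(y-\Delta)$. By Lemma~\ref{LM_concave}, $0\le\delta\le\delta_-$. By Taylor's formula at $P(y)$, the second difference of $F_n$ equals
$$
\nabla\Psi_{A,n}(P(y))\cdot\big(P(y+\Delta)-2P(y)+P(y-\Delta)\big)+O\big((\delta_-+\Delta)^2\big).
$$
The first coordinate contributes $(\delta-\delta_-)\,\partial\Psi_{A,n}/\partial\ell\le0$ to the scalar product. The others contribute $O(\Delta(\Delta+\delta_-))$, by Lemma~\ref{LM_Green}(c).
\end{proof}

We can now solve for the parameters of the chain and pass to the limit.

\begin{lemma}\label{LM_recursion}
Let $L:[0,x_*)\to[0,+\infty)$ be continuous, with $L(0)=0$. Let $\Delta_N\to0$ be positive numbers and let $k_N\in\N$ satisfy $k_N\Delta_N<x_*$ and $k_N\Delta_N\to x_*$. Suppose that the following holds for every $N$, with $\Delta=\Delta_N$ and $0\le k<k_N$:
\begin{itemize}
\item[$(*)$] if $\lambda_i(a_1,\dots,a_i)=L(i\Delta)$ for $1\le i\le k$, then
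$$
\lambda_{k+1}(a_1,\dots,a_k,a_k)\le L\big((k+1)\Delta\big).
$$
\end{itemize}
Here the case $k=0$ means $\lambda_1(0)\le L(\Delta)$. Then there is a profile $b$, with $b<2\pi$ on $[0,x_*)$, such that $L_{D_p(b)\setminus S}=L$ on $[0,x_*)$.
\end{lemma}
\begin{proof}
Fix $N$ and suppose that $a_1,\dots,a_k$ satisfy the hypothesis of $(*)$. At the lower end $a_{k+1}=a_k$ of the range of the next parameter, $\lambda_{k+1}$ is at most $L((k+1)\Delta)$. At the upper end it tends to $+\infty$, by (c3). By (c2), some $a_{k+1}\in[a_k,2\pi)$ gives $\lambda_{k+1}=L((k+1)\Delta)$. By (c1), this choice does not disturb the earlier equations. After $k_N$ steps we have a profile $b_N$ such that $L_{D_p(b_N)\setminus S}=L$ at the points $i\Delta_N$, $0\le i\le k_N$.

These functions are monotone and $L$ is continuous, so they converge to $L$ everywhere on $[0,x_*)$. By Helly's theorem, a subsequence of $(b_N)$ converges to a profile $b$ at all its continuity points $x>0$. By Lemma~\ref{LM_conv}, $L_{D_p(b)\setminus S}=L$ on a dense subset of $[0,x_*)$. Monotonicity and the continuity of $L$ give equality for all $x\in(0,x_*)$, and both sides vanish at $0$. Finally, $b(x)=2\pi$ would make $\omega_{D_p(b)\setminus S}$ vanish beyond $e^x$, which is impossible for $x<x_*$.
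\end{proof}

\section{Proof of main results}\label{S_proofs}
\subsection{Proof of Theorem~\ref{TH_starlike}}
If a simply connected domain $D$ realizes $L$, then $\omega_D(t)<1$ for all $t>1$. So $D$ does not contain the closed unit disk, and $L(x)\ge x$ by Theorem~\ref{TH_Beurling}.

Conversely, assume that $L(x)\ge x$. Being convex and non-negative with $L(0)=0$, the function $L$ is continuous on $[0,x_*)$. Fix $p\in[0,1/2]$ and take $S:=\emptyset$. We check $(*)$ for any $\Delta$ and $k$ with $(k+1)\Delta<x_*$.

For $k=0$ the domain is the Koebe domain, so $\lambda_1(0)=\Delta\le L(\Delta)$. For $k\ge1$, the profile with parameters $(a_1,\dots,a_k,a_k)$ is constant on $[(k-1)\Delta,+\infty)$. Lemma~\ref{LM_concave} and the convexity of $L$ give
\begin{align*}
\ell\big((k+1)\Delta\big)&\le2\ell(k\Delta)-\ell\big((k-1)\Delta\big)\\
&=2L(k\Delta)-L\big((k-1)\Delta\big)\le L\big((k+1)\Delta\big).
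\end{align*}
Lemma~\ref{LM_recursion} now provides a profile $b^p$ such that the starlike domain
$$
D^p:=D_p(b^p)\cap\{|z|<e^{x_*}\}
$$
realizes $L$. This proves (i).

To prove (ii), let $L(x)\not\equiv x$, and suppose that $D^p$ and $D^{p'}$ are essentially the same for some $p,p'\in[0,1/2]$. The complements of these domains are non-degenerate closed connected sets, so they have positive capacity near each of their points. Hence a rotation or a reflection fixing $0$ maps $D^p$ exactly onto $D^{p'}$.

Since $L$ is continuous at $0$, Remark~\ref{RM_jump} gives $b^p(0)=b^{p'}(0)=0$. Thus $-1$ is the only point of the unit circle omitted by either domain, and the isometry is $z\mapsto z$ or $z\mapsto\bar z$. Since $L(x)\not\equiv x$, there is $x<x_*$ with $0<b^p(x)<2\pi$. The points of the circle $|z|=e^x$ omitted by $D^p$ form an arc, which $-e^x$ divides in the ratio $p:(1-p)$. Comparing with the corresponding arc for $D^{p'}$, we get $p'\in\{p,1-p\}$, and so $p'=p$. \qed

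\subsection{Proof of Theorem~\ref{TH_connect}}
We first construct $(x_n)$ and $L$, independently of $A$. Put $x_0:=0$, $x_1:=1$, $C_0:=\sigma_0:=1$, and $L(x):=x$ on $[0,1]$. Suppose that $x_1<\dots<x_n<2$ have been chosen and that $L$ is defined on $[0,x_n]$, with $L(x_n)<2$. Take $C_n$ from Lemma~\ref{LM_slits} and set
$$
\sigma_n:=C_n(3C_{n-1}\sigma_{n-1}+1),\qquad \kappa_n:=C_n(3C_n\sigma_n+1)^2.
$$
These numbers do not depend on $x_{n+1}$. We may therefore choose a dyadic rational $x_{n+1}\in(x_n,2)$ so close to $x_n$ that
$$
L(x):=L(x_n)+\sigma_n(x-x_n)+\kappa_n(x-x_n)^2
$$
satisfies $L<2$ and $L'\le2\sigma_n$ on $[x_n,x_{n+1}]$. Let $x_*:=\lim x_n$. Since $\sigma_n\ge2\sigma_{n-1}$, the function $L$ is convex on $[0,x_*)$.

Fix $A\subset\N$. Let $p:=1/2$ and let $S$ be the closure of $\bigcup_{j\in A}S_j$. Choose $\Delta_N\to0$ so that $x_1,\dots,x_N$ are integer multiples of $\Delta_N$, and put $k_N:=x_N/\Delta_N$.

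\smallskip\noindent\textbf{Claim:} \emph{condition $(*)$ of Lemma~\ref{LM_recursion} holds.}\smallskip

Write $\Delta:=\Delta_N$ and $y:=k\Delta$. If $y+\Delta\le1$, then $S$ plays no role, and the argument used for Theorem~\ref{TH_starlike} applies. Otherwise $x_n\le y<y+\Delta\le x_{n+1}$ for some $n\ge1$.

Let $D$ be the staircase domain with parameters $(a_1,\dots,a_k,a_k)$, and put $F:=L_{D\setminus S}$. The profile of $D$ is constant on $[y-\Delta,+\infty)$. By hypothesis, $F=L$ at $y-\Delta$ and at $y$. We have to show that $F(y+\Delta)\le L(y+\Delta)$.

Removing $S$ cannot increase $\omega_D$, so $\ell(y)\le F(y)<2$. Lemma~\ref{LM_concave} then gives $\ell(y+\Delta)\le2\ell(y)<4$. Thus Lemma~\ref{LM_slits} is available, and by Remark~\ref{RM_Psi} its conclusions apply to $F$.

The interval $[y-\Delta,y]$ lies in $[x_r,x_{r+1}]$, where $r=n-1$ if $y=x_n$, and $r=n$ otherwise. We have
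\begin{equation}\label{EQ_incr}
\ell(y+\Delta)-\ell(y)\le\ell(y)-\ell(y-\Delta)\le3C_r\sigma_r\Delta.
\end{equation}
The first inequality is Lemma~\ref{LM_concave}. For $r=0$ the second holds because the middle term equals $\Delta$. For $r\ge1$ it follows from Lemma~\ref{LM_slits}(a) on $[y-\Delta,y]$, since $0\le F(y)-F(y-\Delta)\le2\sigma_r\Delta$.

If $y=x_n$, then Lemma~\ref{LM_slits}(a) and \eqref{EQ_incr} give
$$
F(y+\Delta)-F(y)\le C_n(3C_{n-1}\sigma_{n-1}+1)\Delta=\sigma_n\Delta\le L(y+\Delta)-L(y).
$$
If $y>x_n$, then Lemma~\ref{LM_slits}(b) and \eqref{EQ_incr} give
$$
F(y+\Delta)-2F(y)+F(y-\Delta)\le\kappa_n\Delta^2\le L(y+\Delta)-2L(y)+L(y-\Delta).
$$
In both cases $F(y+\Delta)\le L(y+\Delta)$, which proves the Claim.

\smallskip
Let $b$ be the profile given by Lemma~\ref{LM_recursion}, and put $D_A:=D_{1/2}(b)\cap\{|z|<e^{x_*}\}$. This domain is starlike. It contains $[0,e^{x_*})$, because $b<2\pi$ on $[0,x_*)$. The segments $S_j$ are pairwise disjoint and accumulate only at the boundary point $e^{x_*}$. Hence $D_A\setminus\bigcup_{j\in A}S_j$ is a domain, and it realizes $L$. The components of its complement in $\overline\C$ are $\overline\C\setminus D_A$ and the segments $S_j$, $j\in A$. Taking $A$ empty, finite or infinite gives the last assertion of the theorem. \qed

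\end{document}
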